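\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Chm}{Chm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Threefolds with $\frac{5}{12}d^4$ Real Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14J17, 14P25; Secondary 14J70}
\keywords{real algebraic geometry, many nodes, real singularities,
Zolotarev functions}

\begin{abstract}
  Chmutov's construction, in the real form due to S.~Breske, O.~Labs and
  D.~van~Straten, yields hypersurfaces of degree $d$ in projective four-space
  with approximately $\frac{7}{18}d^4$ real nodes.
  For every $d\ge2$, we construct a real hypersurface of degree $d$ with
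  exactly $\lfloor(5d^4-24d^3+52d^2-60d+27)/12\rfloor$ singular points, all of
  which are real nodes.
  The maximum number of real nodes therefore lies asymptotically between
  $\frac{10}{24}d^4$ and Varchenko's bound $\frac{11}{24}d^4$.
  The equation is a difference of two products of confocal quadrics and
  coordinate hyperplanes, whose parameters are read off from a Zolotarev
  rational function.
\end{abstract}

\maketitle

\section*{Introduction}

A node of a hypersurface is a double point with non-degenerate tangent cone.
How many nodes can a hypersurface of degree $d$ in $\PP^n:=\PP^n(\CC)$ have,
and how many of them can be real?
We write $\mu_n(d)$ for the maximum number of nodes on such a hypersurface
without other singularities, and $\mu_n^\RR(d)$ for the same maximum when the
equation and all the nodes are required to be real.
Whether the two numbers agree is an old question already for surfaces.
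Breske, Labs and van Straten \cite{BLvS} discuss it and show that Chmutov's
surfaces \cite{Chm} can be realized with real nodes only.

This article deals with threefolds in $\PP^4$.
Varchenko's spectral bound \cite{Var} reads
\begin{equation}\label{eqnVar}
\mu_4^\RR(d)\le\mu_4(d)\le\binom{2d}{4}-5\binom{d+1}{4}
=\frac{11}{24}d^4+O(d^3).
\end{equation}
Over $\CC$, it is attained by the Segre cubic with $10$ nodes and by the
Burkhardt quartic with $45$ nodes.
For $d=5$ it gives $135$, and van Straten \cite{vS} found a quintic with $130$
nodes.

For large $d$, the best construction that we know of in the literature, even
over $\CC$, is Chmutov's (see \cite{Chm} and \cite{Labs}).
It uses the folding polynomial $P_d(x,y)$ of the root system $A_2$, which has
only three critical values.
These are taken at $\binom d2$, $\nu$ and $\binom{d-1}{2}-\nu$ critical points,
where $\nu=\lfloor\frac23\binom{d-1}{2}\rfloor$.
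Hence the threefold $P_d(x,y)=P_d(z,w)$ has
\begin{equation}\label{eqnChm}
\Chm(d):=\binom d2^2+\nu^2+\left(\binom{d-1}{2}-\nu\right)^2
=\frac{7}{18}d^4+O(d^3)
\end{equation}
nodes.
By \cite[Lemma 1]{BLvS}, all of them are real in suitable coordinates.

We keep Chmutov's principle of using a function with few critical values.
Our function, however, is a rational function $f$ in one variable, of the kind
introduced by Zolotarev in approximation theory (see \cite{Akh}).
It has $2d-2$ critical points, all real, and at most four critical values.
We evaluate it at the four roots of a binary quartic and multiply the results.
Then we pull back by the map which squares the coordinates, a device going back
to B.~Segre (see \cite{Seg} and the appendix of \cite{Labs}).
One of the level sets splits into two threefolds of degree $d$, each of which
has
\begin{equation}\label{eqnN}
N(d):=\left\lfloor\frac{5d^4-24d^3+52d^2-60d+27}{12}\right\rfloor
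\end{equation}
real nodes and no other singularities. This shows:
$$\mu_4^\RR(d)\ge\frac{5}{12}d^4-O(d^3).$$

The new bound exceeds (\ref{eqnChm}) for every $d\ge21$.
Asymptotically, it is $\frac{10}{11}$ of the upper bound.
Some values are collected in the table below.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|r|r|r|r|r|c|}
\hline
degree & $21$ & $22$ & $25$ & $30$ & $40$ & $d$\\
\hline\hline
$\mu_4^\RR\le$ & $75355$ & $91476$ & $155550$ & $330310$ & $1075230$ &
$\approx\frac{11}{24}d^4$\\
\hline
$\mu_4^\RR\ge$ & $\mathbf{64320}$ & $\mathbf{78300}$ & $\mathbf{134096}$ &
$\mathbf{287252}$ & $\mathbf{945402}$ & $\approx\mathbf{\frac{5}{12}}d^4$\\
\hline
$\Chm$ & $64072$ & $77861$ & $132320$ & $280621$ & $913445$ &
$\approx\frac{7}{18}d^4$\\
\hline
\end{tabular}
\end{center}

\section{The Threefolds with Many Real Nodes}

Fix $d\ge2$. We begin with the function in one variable.
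It is classical, but we include a proof because we need the precise position
of its critical points.

\begin{lemma}\label{lemZol}
There exist a real rational function $f:\PP^1\to\PP^1$ of degree $d$ and real
numbers
$$a_0<a_1<\dots<a_d<b_d<\dots<b_1<b_0$$
with the following properties.
\begin{enumerate}
\item The preimage of $\{0,1,-1,\infty\}$ is
$\Sigma:=\{a_0,\dots,a_d,b_0,\dots,b_d\}$, and
$$f(a_k)=\begin{cases}\infty,&k\text{ even},\\ 1,&k\text{ odd},\end{cases}
\qquad
f(b_k)=\begin{cases}-1,&k\text{ even},\\ 0,&k\text{ odd}.\end{cases}$$
\item The ramification index $e_p$ of $f$ at $p\in\PP^1$ is $2$ if $p=a_k$ or
$p=b_k$ with $0<k<d$. It is $1$ at all other points.
\item $f([a_0,a_d])=[1,\infty]$ and $f([b_d,b_0])=[-1,0]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\wp$ and $\wp_d$ be the Weierstrass functions of the lattices
$\Lambda=\ZZ+i\ZZ$ and $\Lambda_d=d\ZZ+i\ZZ$.
Recall that $\wp_d$ is real and decreases strictly from $+\infty$ to $-\infty$
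as $z$ runs around the rectangle with successive vertices
$0,\frac d2,\frac{d+i}{2},\frac i2$.
The same holds for $\wp$ with $1$ in place of $d$.
Since $\wp(iz)=-\wp(z)$, we have $\wp(\frac{1+i}{2})=0$ and
$\wp(\frac12)=-\wp(\frac i2)>0$.
So $h:=\wp/\wp(\frac12)$ satisfies
$$h(0)=\infty,\qquad h(\tfrac12)=1,\qquad h(\tfrac i2)=-1,\qquad
h(\tfrac{1+i}{2})=0,$$
as well as $h(\RR)=[1,\infty]$ and $h(\RR+\frac i2)=[-1,0]$.

Choose a real number $\gamma<\wp_d(\frac i2)$ and put
$$\xi:=\frac{1}{\wp_d-\gamma},\qquad a_k:=\xi(\tfrac k2),\qquad
b_k:=\xi(\tfrac{k+i}{2}).$$
These numbers are finite and ordered as claimed.
The function $h$ is even and has degree $2d$ on $\CC/\Lambda_d$.
Therefore $h=f\circ\xi$ for a rational function $f$ of degree $d$.
Property (3) follows, and in particular $f$ is real.

The function $h$ takes the values $0,\pm1,\infty$ exactly on $\frac12\Lambda$.
Modulo $\Lambda_d$ and sign, this set is represented by the points $\frac k2$
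and $\frac{k+i}{2}$ with $0\le k\le d$. This gives (1).
Finally, $h$ is ramified exactly on $\frac12\Lambda$ and $\xi$ exactly on
$\frac12\Lambda_d$, in both cases with index $2$.
The representatives lying in $\frac12\Lambda_d$ are those with $k=0$ or $k=d$.
This gives (2).
\end{proof}

Let $n_p$ be the order of $f$ at $p$, so that $n_p=e_p$ at a zero and
$n_p=-e_p$ at a pole. Then
\begin{equation}\label{eqnf}
f(x)=\kappa\prod_p(x-p)^{n_p},\qquad \sum_p n_p=0,\qquad
\kappa=f(\infty)\in\RR\setminus\{0\}.
\end{equation}

Choose any $c$ with $a_d<c<b_d$, and put
$$C:=\{a_0,\,a_d,\,c,\,b_d,\,b_0\}.$$
The function $f$ is unramified at these five points, and
$f(c)\notin\{0,\pm1,\infty\}$.
We index the homogeneous coordinates $y=(y_r)_{r\in C}$ of $\PP^4$ by $C$.
Let $q_y$ be the polynomial of degree at most $4$ with $q_y(r)=y_r^2$ for all
$r\in C$:
$$q_y(x):=\sum_{r\in C}y_r^2\prod_{s\in C\setminus\{r\}}\frac{x-s}{r-s}.$$
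We regard $q_y$ as a binary quartic, so that it has four roots in $\PP^1$,
counted with multiplicity.
The equations $q_y(p)=0$, $p\in\RR$, define a family of confocal quadrics, and
the roots of $q_y$ are the corresponding elliptic coordinates of $y$.

For $p\in\Sigma$, we define a real form $G_p$ of degree $e_p$ by
\begin{equation}\label{eqnG}
G_p(y):=\begin{cases}y_p,&p\in C,\\ q_y(p),&p\notin C.\end{cases}
\qquad\text{Thus}\qquad G_p(y)^2=q_y(p)^{e_p}.
\end{equation}
Our threefold is
\begin{equation}\label{eqnX}
X_d:=\{\kappa^2U-V=0\}\subset\PP^4,\qquad
U:=\prod_{k\text{ odd}}G_{b_k},\qquad V:=\prod_{k\text{ even}}G_{a_k}.
\end{equation}
The two products run over the zeros and over the poles of $f$, respectively.
Hence both have degree $d$.

Put $\Phi:=\kappa^2U/V$. If $U(y)V(y)\ne0$ and $x_1,\dots,x_4$ are the roots of
$q_y$, then (\ref{eqnf}) and (\ref{eqnG}) give
\begin{equation}\label{eqnPhi}
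\Phi(y)^2=\kappa^4\prod_p q_y(p)^{n_p}=f(x_1)f(x_2)f(x_3)f(x_4).
\end{equation}
Because $f(\infty)=\kappa$, this remains true if some of the roots are at
infinity.

To find the singular points of $X_d$, we need two lemmas.
Both rest on the following observation.
A tangent vector $\dot y$ at $y\in\CC^5\setminus\{0\}$ changes $q_y$ to first
order by the quartic $\dot q$ with $\dot q(r)=2y_r\dot y_r$, $r\in C$.
So the quartics $\dot q$ which occur form the space
$$T_y:=\{\dot q\ :\ \dot q(r)=0\text{ for all }r\in C\text{ with }q_y(r)=0\}.$$
Moreover, $\dot q$ does not depend on those $\dot y_r$ for which $y_r=0$.

\begin{lemma}\label{lemSNC}
At any point $y\in\PP^4$, at most four of the forms $G_p$ vanish, and the
differentials of those which vanish are linearly independent.
\end{lemma}

\begin{proof}
Let $S$ be the set of roots of $q_y$ in $\Sigma\cup\{c\}$. It has at most four
elements, and $G_p(y)=0$ if and only if $p\in S$.
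By interpolation, an element of $T_y$ can take arbitrary values on
$S\setminus C$. These are the values $dG_p(\dot y)$, $p\in S\setminus C$.
The components $\dot y_p$, $p\in S\cap C$, can then be prescribed arbitrarily
without changing $\dot q$.
\end{proof}

\begin{lemma}\label{lemCrit}
A point $y$ with $U(y)V(y)\ne0$ is a critical point of $\Phi$ if and only if
$q_y$ has four distinct roots, all of which lie in $\Sigma\cup\{c\}$.
\end{lemma}

\begin{proof}
Write $q:=q_y$. By assumption, no root of $q$ is a zero or a pole of $f$.
From (\ref{eqnPhi}) and the residue theorem on $\PP^1$, we obtain
\begin{equation}\label{eqnRes}
2\,\frac{d\Phi(\dot y)}{\Phi(y)}=\sum_p n_p\frac{\dot q(p)}{q(p)}
=-\sum_{x}\Res_x\left(\frac{\dot q}{q}\cdot\frac{df}{f}\right),
\end{equation}
where $x$ runs over the distinct roots of $q$.
Let $m_x$ be the multiplicity of the root $x$.
Put $m_x':=m_x$ if $x\notin C$, and $m_x':=m_x-1$ if $x\in C$.
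As $\dot q$ runs through $T_y$, the quotient $\dot q/q$ runs through all
rational functions with a pole of order at most $m'_x$ at each root $x$ and
with no other poles.
On $\PP^1$, the principal parts of such a function can be prescribed
independently.
So (\ref{eqnRes}) vanishes for all $\dot y$ if and only if $df/f$ vanishes to
order at least $m'_x$ at every root $x$, that is,
$$m_x'\le e_x-1.$$
For $x\in C$, we have $e_x=1$, and the condition says $m_x=1$.
For $x\notin C$, it says $m_x=1$ and $e_x=2$.
By Lemma \ref{lemZol}, the points with $e_x=2$ are exactly those of
$\Sigma\setminus C$.
\end{proof}

We can now determine all the singularities.

\begin{theorem}\label{thmMain}
For every $d\ge2$, the real hypersurface $X_d\subset\PP^4$ of degree $d$
defined by (\ref{eqnX}) has exactly
$$N(d)=\left\lfloor\frac{5d^4-24d^3+52d^2-60d+27}{12}\right\rfloor$$
singular points over $\CC$. All of them are nodes, and all of them are real.
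\end{theorem}

\begin{proof}
\emph{Singular points with $UV=0$.}
At a point $y\in X_d$ with $UV=0$, both $U$ and $V$ vanish.
By Lemma \ref{lemSNC}, a local equation of $X_d$ is
\begin{equation}\label{eqnLoc1}
\varepsilon\,u_1\cdots u_r-\varepsilon'\,v_1\cdots v_s=0,
\qquad r,s\ge1,\quad r+s\le4,
\end{equation}
where $\varepsilon,\varepsilon'$ are units and the $u_i,v_j$ are part of a
system of local coordinates.
This is singular if and only if $r=s=2$, and then it is a node.
So the singular points with $UV=0$ are exactly the points $y$ for which
\begin{itemize}
\item[(I)] the roots of $q_y$ are two distinct zeros and two distinct poles
of $f$.
\end{itemize}

\emph{Singular points with $UV\ne0$.}
These are the critical points of $\Phi$ with $\Phi=1$.
By Lemma \ref{lemCrit}, the roots $p_1,\dots,p_4$ of $q_y$ at a critical point
are distinct and lie in $f^{-1}(\{1,-1\})\cup\{c\}$.
As $f(c)\ne\pm1$, equation (\ref{eqnPhi}) shows that the critical points with
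$\Phi^2=1$ are exactly the points $y$ for which
\begin{itemize}
\item[(II)] the roots of $q_y$ are four distinct points of
$f^{-1}(\{1,-1\})$, an even number of which lie over $-1$.
\end{itemize}
Changing the sign of the coordinate $y_{a_0}$ preserves $q_y$ and $U$ and
replaces $V$ by $-V$.
Hence exactly half of the points of type (II) have $\Phi=1$.

Let $y$ be one of these. We work in the chart $y_c=1$.
By Lemma \ref{lemSNC}, the functions $t_i:=G_{p_i}$, $i=1,\dots,4$, are local
coordinates at $y$.
The roots $x_i$ of the quartic are holomorphic functions near $y$, with value
$p_i$ at $y$.
The value of the quartic at $p_i$ equals $x_i-p_i$ times a unit.
Also, $f(x_i)-f(p_i)$ equals $(x_i-p_i)^{e_{p_i}}$ times a unit.
With (\ref{eqnG}), we get $f(x_i)=f(p_i)(1+\varepsilon_it_i^2)$ for certain
units $\varepsilon_i$. Therefore
\begin{equation}\label{eqnLoc2}
\Phi^2-1=\prod_{i=1}^4(1+\varepsilon_it_i^2)-1
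=\sum_{i=1}^4\varepsilon_i(y)\,t_i^2+\text{terms of higher order}.
\end{equation}
Since $\Phi+1$ is a unit, this is a local equation of $X_d$, and $y$ is a node.

\emph{Reality.}
The preimages of $1$ and $\infty$ under $f$ lie in $[a_0,a_d]$, and those of
$0$ and $-1$ lie in $[b_d,b_0]$.
In both cases (I) and (II), the quartic $q_y$ thus has an even number of roots
in each of the two intervals, and no other roots.
Rescale $y$ so that $q_y$ is monic.
Then $q_y$ is real, and it is non-negative on the complement of
$(a_0,a_d)\cup(b_d,b_0)$ in $\RR$.
This complement contains $C$.
So $y_r^2=q_y(r)\ge0$ for all $r\in C$, and $y$ is real.

\emph{The number of nodes.}
Consider a quartic with four distinct roots $p_1,\dots,p_4\in\Sigma$, of which
$s$ lie in $C$.
The points $y\in\PP^4$ for which $q_y$ has these roots have $5-s$ non-zero
coordinates, determined up to signs and a common factor.
Their number is $2^{4-s}=e_{p_1}e_{p_2}e_{p_3}e_{p_4}$.
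For $v\in\{0,\pm1,\infty\}$, write
$$E_v(t):=\prod_{f(p)=v}(1+e_pt)=\sum_j\sigma_j(v)\,t^j.$$
Then the number of nodes of $X_d$ is
\begin{equation}\label{eqnCount}
\sigma_2(0)\,\sigma_2(\infty)
+\tfrac12\bigl(\sigma_4(1)+\sigma_2(1)\,\sigma_2(-1)+\sigma_4(-1)\bigr).
\end{equation}

If $d=2m+1$, then $E_v=(1+t)(1+2t)^m$ for all four values of $v$.
So $\sigma_2=2m^2$ and $\sigma_4=\frac23m(m-1)^2(m-2)$, and (\ref{eqnCount})
equals
$$6m^4+\tfrac23m(m-1)^2(m-2)=\frac{5d^4-24d^3+52d^2-60d+27}{12}.$$

If $d=2m$, then $E_0=E_1=(1+2t)^m$ and $E_\infty=E_{-1}=(1+t)^2(1+2t)^{m-1}$.
So
\begin{align*}
\sigma_2(0)=\sigma_2(1)&=2m(m-1), & \sigma_4(1)&=16\tbinom m4,\\
\sigma_2(\infty)=\sigma_2(-1)&=2m^2-2m+1, &
\sigma_4(-1)&=16\tbinom m4+2(m-1)(m-2),
\end{align*}
and (\ref{eqnCount}) equals
\begin{multline*}
3m(m-1)(2m^2-2m+1)+16\tbinom m4+(m-1)(m-2)\\
=\frac{5d^4-24d^3+52d^2-60d+24}{12}.
\end{multline*}
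In both cases, this is $N(d)$.
\end{proof}

Together with Varchenko's bound, this yields:

\begin{corollary}
For $d\ge2$, the maximum number of real nodes on a threefold of degree $d$ in
$\PP^4$ satisfies
$$N(d)\le\mu_4^\RR(d)\le\binom{2d}{4}-5\binom{d+1}{4}.$$
We have $N(d)>\Chm(d)$ for all $d\ge21$. Moreover,
$$\liminf_{d\to\infty}\frac{\mu_4^\RR(d)}{d^4}\ge\frac{5}{12}
\qquad\text{and}\qquad
\liminf_{d\to\infty}\frac{\mu_4^\RR(d)}{\mu_4(d)}\ge\frac{10}{11}.$$
\end{corollary}

\begin{proof}
Everything follows from Theorem \ref{thmMain} and (\ref{eqnVar}), except the
comparison with (\ref{eqnChm}).
Let $d\ge21$ and $g:=\binom{d-1}{2}$.
From $\frac12g\le\nu\le\frac23g$ we get $\Chm(d)\le\binom d2^2+\frac59g^2$.
Hence
$$36\,\bigl(N(d)-\Chm(d)\bigr)\ge d^2(d^2-24d+82)-120d+52.$$
This is positive, because $d^2-24d+82\ge19$ for $d\ge21$.
\end{proof}

Over $\RR$, a threefold can have three kinds of nodes.
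Up to sign, the quadratic part of the local equation has signature $(2,2)$,
$(3,1)$ or $(4,0)$.
The nodes of the last kind are the solitary points.
Only two of the kinds occur on $X_d$:

\begin{proposition}
Exactly $\frac12(\sigma_4(1)+\sigma_4(-1))=\frac1{24}d^4+O(d^3)$ of the nodes of
$X_d$ are solitary points. All the others have signature $(2,2)$.
\end{proposition}

\begin{proof}
The nodes of type (I) have signature $(2,2)$ by (\ref{eqnLoc1}).
Let $y$ be a node of type (II), and let $y'$ be a nearby real point.
The roots $x_i$ of $q_{y'}$ are real.
We claim that $x_i$ lies in the same interval $[a_0,a_d]$ or $[b_d,b_0]$ as
$p_i$.
This is clear if $p_i$ is an interior point.
If $p_i$ is an endpoint, then $q_y$ changes sign at $p_i$ and is positive just
outside the interval, so the claim follows from
$q_{y'}(p_i)=(y'_{p_i})^2\ge0$.

By Lemma \ref{lemZol}(3), we get $f(x_i)/f(p_i)\ge1$ if $f(p_i)=1$, and
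$f(x_i)/f(p_i)\le1$ if $f(p_i)=-1$.
Thus $\varepsilon_i(y)$ in (\ref{eqnLoc2}) has the sign of $f(p_i)$.
The assertion now follows from (\ref{eqnCount}).
\end{proof}

\section{Concluding Remarks}

Applying a rational function to the roots of a binary form is a familiar way of
producing self-maps of projective space, see Ueda \cite{Ued}.
In the space of binary quartics, the hypersurface
$f(x_1)f(x_2)f(x_3)f(x_4)=1$ has non-isolated singularities for $d\ge3$,
because $f$ has double zeros and double poles.
The squaring map allows us to extract a square root, which removes them.
It costs no real nodes, since the roots of each relevant quartic come in pairs
from the two intervals.
This parity argument uses that the number of roots is even, and it does not
carry over to surfaces in $\PP^3$.

The constant $\frac5{12}=\frac{10}{4!}$ also appears for Varley's principally
polarized abelian fourfold \cite{Varley}, whose theta divisor has ten singular
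points and self-intersection $4!$.
That fourfold is likewise built from the elliptic curve $\CC/(\ZZ+i\ZZ)$.
Our proof makes no use of it.

We have not determined the asymptotic behaviour of $\mu_4^\RR(d)$ exactly.
Nor does our result decide whether $\mu_4^\RR(d)=\mu_4(d)$.
It shows that for large $d$, requiring all nodes to be real lowers the maximum
by a fraction of at most $\frac1{11}+o(1)$.

\end{document}
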